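\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\EndF}{\mathrm{End}_F}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Compatible subvarieties of canonical splittings]{On the compatibly split subvarieties of arbitrary $B$-canonical splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple simply-connected group in positive characteristic, with Weyl group $W$. We describe the compatibly split subvarieties of an arbitrary $B$-canonical Frobenius splitting of an arbitrary $G$-variety. Each irreducible one is determined by a $G$-stable one and an element of $W\times W$. Thus there are at most $|W|^2$ of them for each $G$-stable one, and this bound is sharp. For the induced splitting of a homogeneous bundle $G\times_PV$ we give an explicit list. When $V$ is a point, this recovers the theorems of Hague and of Knutson, Lam and Speyer on Richardson varieties.
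\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a semisimple simply-connected group over $k$, with Borel subgroup $B$, maximal torus $T\subseteq B$ and Weyl group $W$. Hague \cite{H} proved that the irreducible subvarieties of $G/B$ compatibly split by the $B$-canonical splitting of Mathieu \cite{M} are exactly the Richardson varieties. Knutson, Lam and Speyer \cite{KLS} extended this to $G/P$, and Perrin \cite{P} extended it to complete embeddings of reductive groups. Each of these theorems concerns one particular splitting, and each proof starts from a known stratification by normal varieties.

In this note we treat every $B$-canonical splitting of every $G$-variety $X$. We do not require $X$ to be normal, complete or spherical, or the splitting to be a $(p-1)$st power. If $Z$ is irreducible and compatibly split, then so is $Y=\overline{GZ}$. We attach to $Z$ at least one label $(u,v)\in W\times W$, with $l(u)+l(v)=\dim Y-\dim Z$, and prove that \emph{$Z$ is determined by $Y$ and any one of its labels}. We also give a necessary and sufficient condition for a label to occur, and we show that, for fixed $Y$, inclusions are governed by the Bruhat order (Theorem \ref{th:labels}). In particular, \emph{each $Y$ accounts for at most $|W|^2$ compatibly split subvarieties}. This bound is attained for every $G$ and every $p$ (Theorem \ref{th:main}).

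For homogeneous bundles the answer has a closed form (Theorem \ref{th:bundle}). Let $P\supseteq B$ be a parabolic subgroup and let $V$ be any $P$-variety with a $B$-canonical splitting. For the induced splitting of $G\times_PV$, the irreducible compatibly split subvarieties are exactly the varieties
$$\overline{(U^-\dot v\cap BwB)\cdot Y}.$$
Here $U,U^-$ are the unipotent radicals of $B$ and its opposite, $w$ is minimal in $wW_P$, $v\le w$, and $Y\subseteq V$ is irreducible, compatibly split and fixed pointwise by $U\cap \dot v^{-1}U^-\dot v$. The classifications of \cite{H} and \cite{KLS} are the case where $V$ is a point. By iteration we also obtain the list for $(G/B)^n$ (Corollary \ref{cor:products}).

The argument runs as follows. Under a simple root subgroup, a canonical splitting varies as a polynomial of degree at most $p-1$. A compatibly split subvariety that is moved by this subgroup produces a root of that polynomial of multiplicity $p-1$, and there is room for only one such root. Hence the subvariety can be recovered from the variety that it sweeps out. We prove this, with two companion lemmas, in \S\ref{ss:three}. In \S\ref{ss:sweep} we apply the lemmas to one root subgroup after another, and in \S\ref{s:G} we identify the resulting varieties in a homogeneous bundle.

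Several ideas come from earlier work. That sweeping preserves compatibility is essentially part of Mathieu's theory (cf.\ \cite[\S4.1]{BK}, and \cite{HT} for applications). The monoid action in \S\ref{ss:sweep} is modelled on that of Richardson and Springer \cite{RS}. The birationality in Lemma \ref{lem:unique} is the analogue of Brion's multiplicity-free condition, and the proof of Proposition \ref{pr:normal} is his argument from \cite{Br}. Knutson \cite{Kn} also studies splittings one variable at a time, by degeneration. Finally, our count resembles the count of torus-invariant primes in iterated skew polynomial rings by Goodearl and Letzter \cite{GL}.

\section{Splittings and root subgroups}

\subsection{Background on Frobenius splittings}

A variety is a reduced separated scheme of finite type over $k$, possibly reducible. Let $F$ be the absolute Frobenius morphism and set $\EndF(X)=\mathrm{Hom}_{\cO_X}(F_*\cO_X,\cO_X)$. Functions, and in particular scalars, act on it by $(c\varphi)(f)=\varphi(cf)$. An automorphism $g$ of $X$ acts by transport of structure, written $g\cdot\varphi$.

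A \textbf{splitting} is an element $\varphi\in\EndF(X)$ with $\varphi(1)=1$. A closed subvariety $Z$ is \textbf{compatibly split}, or just \textbf{compatible}, if $\varphi$ preserves its ideal sheaf. It then inherits a splitting $\varphi_Z$. We write $\fC(X)$ for the set of irreducible compatible subvarieties. We use the following facts; the first three are in \cite[Chapter 1]{BK}.

\begin{enumerate}[(F1)]
\item Finite unions, intersections and irreducible components of compatible subvarieties are compatible. Compatibility of an irreducible subvariety can be tested on any open set that meets it.

\item On the smooth locus, elements of $\EndF$ are identified with sections of $\omega^{1-p}$. The identification respects isomorphisms, products, and multiplication by functions. A prime divisor meeting the smooth locus is compatible if and only if $\varphi$ vanishes along it to order at least $p-1$.

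\item Let $q:X'\to X$ be a morphism, and let $\varphi',\varphi$ be splittings with $\varphi'\circ q^*=q^*\circ\varphi$. Then the closure of the image of a compatible subvariety is compatible. If $q_*\cO_{X'}=\cO_X$, every $\varphi'$ determines such a $\varphi$, its push-forward.

\item The set $\fC(X)$ is finite \cite{KM,S}. Hence a connected algebraic group that acts on $X$ and fixes $\varphi$ stabilizes each member of $\fC(X)$.
\end{enumerate}
For irreducible $X$, we call $\varphi$ a \textbf{$(p-1)$st power} if $\varphi=\eta^{1-p}$ for a rational differential form $\eta$ of top degree.

Let $\sigma=(dt/t)^{1-p}$ be the standard splitting of $\bP^1$. It sends $t^j$ to $t^{j/p}$ if $p$ divides $j$, and to $0$ otherwise. The product $\sigma\boxtimes\varphi$ is defined by $f\otimes g\mapsto\sigma(f)\otimes\varphi(g)$.

\subsection{Three lemmas on actions of the additive group}\label{ss:three}

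In this subsection $\Ga$ acts on a variety $X$ by automorphisms $u(t)$, and $\varphi$ is a splitting such that
\begin{equation}\label{eq:degree}
u(t)\cdot\varphi=\sum_{i=0}^{p-1}t^i\varphi_i\qquad(t\in k)
\end{equation}
for some $\varphi_i\in\EndF(X)$. Thus $\varphi_0=\varphi$. ``Stable'' means $\Ga$-stable. The \textbf{sweep} of an irreducible closed subvariety $Z$ is $\widehat Z=\overline{\Ga Z}$. If $Z$ is not stable, then $\dim\widehat Z=\dim Z+1$.

Consider the automorphism $a(t,z)=(t,u(t)z)$ of $\bA^1\times X$. Applying (F2) on the smooth locus, which is dense, we get
$$\Psi:=a\cdot(\sigma\boxtimes\varphi)=\sum_{i=0}^{p-1}(t^i\sigma)\boxtimes\varphi_i .$$
The section $t^i\sigma$ has order $p-1-i\ge0$ at $\infty$. Hence $\Psi$ extends to a splitting of $\bP^1\times X$, and we always equip $\bP^1\times X$ with this splitting. Since $\sigma(t^i)=0$ for $0<i<p$, it acts as $\varphi$ on functions pulled back from $X$.

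For $Z\in\fC(X)$, let $\Gamma_Z$ be the closure of $a(\bA^1\times Z)$ in $\bP^1\times X$. It is compatible, it projects onto $\widehat Z$, and
\begin{equation}\label{eq:zero}
\Gamma_Z\cap(\{0\}\times X)=\{0\}\times Z .
\end{equation}
By (F3), $\widehat Z\in\fC(X)$.

Now let $Y\in\fC(X)$ be stable, with function field $K$. Each $u(t)\cdot\varphi$ preserves the ideal of $Y$, and therefore so does each $\varphi_i$. By (F2) the restriction of $\varphi_i$ to $Y$ is $c_i\varphi_Y$ for some $c_i\in K$. Set
$$Q_Y(t)=\sum_{i=0}^{p-1}c_it^i\in K[t],\qquad\text{so that } Q_Y(0)=1 .$$
The splitting of $\bP^1\times Y$ is $Q_Y(t)\,(\sigma\boxtimes\varphi_Y)$. Its divisor on the generic fibre $\bP^1_K$ is
$$(p-1)[0]+(\text{zeros of }Q_Y)+(p-1-\deg Q_Y)[\infty].$$
The last two terms are effective of total degree $p-1$. So (F2) gives the following statement, on which all three lemmas rest.

\begin{itemize}
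\item[$(*)$] The members of $\fC(\bP^1\times Y)$ that project onto $Y$ are $\bP^1\times Y$, $\{0\}\times Y$, and at most one more. There is a third member in exactly two cases. If $Q_Y=1$, it is $\{\infty\}\times Y$. If $Q_Y=(1-t/c)^{p-1}$ with $c\in K^*$, it is the closure of the $K$-rational point $t=c$.
\end{itemize}

\begin{lemma}\label{lem:unique}
Let $Y\in\fC(X)$ be stable.
\begin{enumerate}[(i)]
\item There is at most one $Z\in\fC(X)$ with $Z\ne\widehat Z=Y$. It exists if and only if $Q_Y=(1-t/c)^{p-1}$ for some $c\in K^*$.
\item If $Z$ exists, the action map $\bA^1\times Z\to Y$ is birational and identifies $\sigma\boxtimes\varphi_Z$ with $\varphi_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z$ exists. Then $\Gamma_Z$ is a compatible prime divisor of $\bP^1\times Y$ that projects onto $Y$, and $t$ is not constant on it. By $(*)$, $Q_Y=(1-t/c)^{p-1}$ and $\Gamma_Z$ is the closure of the point $t=c$. Hence $Z$ is unique by \eqref{eq:zero}, and $\Gamma_Z\to Y$ is birational. This projection identifies $\Psi_{\Gamma_Z}$ with $\varphi_Y$, while $a$ identifies $\sigma\boxtimes\varphi_Z$ with $\Psi_{\Gamma_Z}$. This proves (ii).

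Conversely, suppose that $Q_Y=(1-t/c)^{p-1}$, and let $\Gamma$ be the closure of the point $t=c$ in $\bA^1\times Y$. Then $a^{-1}(\Gamma)$ is compatible with $\sigma\boxtimes\varphi$. By (F4) it is stable under rescaling of $t$. It does not lie in $\{0\}\times X$, so it equals $\bA^1\times Z$ for some $Z$. By (F3), $Z$ is compatible. Finally $\dim Z=\dim Y-1$, and $\widehat Z=Y$ because $\Gamma$ dominates $Y$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $Y\in\fC(X)$ be stable. Then $Q_Y=1$ if and only if $\Ga$ acts trivially on $Y$. If the action is nontrivial and $\varphi_Y$ is a $(p-1)$st power, then the variety $Z$ of Lemma \ref{lem:unique} exists and $\varphi_Z$ is a $(p-1)$st power.
\end{lemma}

\begin{proof}
A trivial action gives $Q_Y=1$. Conversely, suppose that $Q_Y=1$, so that $a^*$ commutes with $\sigma\boxtimes\varphi_Y$. For $f\in K$, expand $a^*f=\sum_{n\ge0}t^nD_nf$ in $K[[t]]$. The group law gives $D_mD_n=\binom{m+n}{n}D_{m+n}$. The map $\sigma\boxtimes\varphi_Y$ is $t$-adically continuous. Applying the commutation relation to $t^jf$ for $0\le j<p$ and comparing coefficients, we find
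$$\varphi_YD_{pn}=D_n\varphi_Y,\qquad \varphi_YD_m=0\ \text{ if }p\nmid m .$$
Assume that the action is nontrivial, and let $m>0$ be minimal with $D:=D_m\neq0$. By minimality and these relations, $\varphi_YD=0$. By minimality again, $D$ is a derivation. Moreover $D^p=\frac{(pm)!}{(m!)^p}D_{pm}=0$. We may therefore choose $f$ such that $g=Df\ne0$ and $Dg=0$. Then $D(f/g)=1$, so $\varphi_Y(1)=0$, a contradiction.

Now let $\varphi_Y=\eta^{1-p}$. Then $\sigma\boxtimes\varphi_Y$ and its translate by $a$ are both $(p-1)$st powers. Their ratio $Q_Y$ is therefore a $(p-1)$st power in $K(t)$. If $Q_Y\ne1$, the conditions $\deg Q_Y\le p-1$ and $Q_Y(0)=1$ force $Q_Y=(1-t/c)^{p-1}$, so $Z$ exists. Write $\varphi_Z=h\zeta^{1-p}$, with $h\in k(Z)$ and $\zeta$ a rational top form on $Z$. By Lemma \ref{lem:unique}(ii), $h$ is a $(p-1)$st power in $k(Z)(t)$, and hence in $k(Z)$.
\end{proof}

\begin{lemma}\label{lem:lifting}
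Let $Z,Z'\in\fC(X)$. If $Z'\subseteq\widehat Z$ and $Z'$ is not stable, then $Z'\subseteq Z$.
\end{lemma}

\begin{proof}
Let $Y'\subseteq\widehat Z$ be the sweep of $Z'$. The intersection $\Gamma_Z\cap(\bP^1\times Y')$ is compatible and projects onto $Y'$, so one of its components projects onto $Y'$. By $(*)$, this component is $\bP^1\times Y'$, $\{0\}\times Y'$ or $\Gamma_{Z'}$. Each of the three contains $\{0\}\times Z'$. Now apply \eqref{eq:zero}.
\end{proof}

\subsection{Labels of subvarieties}\label{ss:sweep}

Let $B^-$ be the Borel subgroup opposite to $B$ with respect to $T$. The roots of $B$ are the positive ones. For a root $\gamma$, let $u_\gamma:\Ga\to U_\gamma$ parametrize its root subgroup. In this subsection $H$ is one of the groups $B$, $B^-$, $G$. Let $\Sigma_H$ be the set of those roots of $H$ that have the form $\pm\alpha$ with $\alpha$ simple. The group $H$ is generated by $T$ and the $U_\gamma$ with $\gamma\in\Sigma_H$.

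\begin{definition}
A splitting of an $H$-variety is \textbf{$H$-canonical} if it is $T$-invariant and satisfies \eqref{eq:degree} for $u=u_\gamma$, for every $\gamma\in\Sigma_H$.
\end{definition}

For $H=B$ this is the usual notion \cite[\S4.1]{BK}. Equivalently, $\varphi$ is the image of $f_-\otimes f_+$ under a $B$-equivariant map $\St\otimes k_{(p-1)\rho}\to\EndF(X)$, where $\St$ is the Steinberg module, $f_-$ is a lowest weight vector, and $f_+$ spans $k_{(p-1)\rho}$.

On a $G$-variety, \emph{every $B$-canonical splitting is $G$-canonical}. Indeed, $\St$ is the Weyl module of highest weight $(p-1)\rho$. So the above map extends to a $G$-equivariant map on $\St\otimes\St$, with $f_+$ a highest weight vector. For simple $\alpha$, the vector $u_{-\alpha}(t)(f_-\otimes f_+)=f_-\otimes u_{-\alpha}(t)f_+$ has degree at most $p-1$ in $t$.

Set $W_H=W$ if $H=B$ or $B^-$, and $W_H=W\times W$ if $H=G$. We match the simple reflections of $W_H$ with the elements of $\Sigma_H$; for $H=G$, the first factor corresponds to the negative roots and the second to the positive ones. Write $u_s:\Ga\to U_s$ for the root subgroup attached to a simple reflection $s$. Let $*$ be the Demazure product on $W_H$. The monoid $(W_H,*)$ is generated by the simple reflections, subject to $s*s=s$ and the braid relations.

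\begin{lemma}\label{lem:monoid}
The rule $s*Z=\overline{U_sZ}$ defines an action of $(W_H,*)$ on the $T$-stable irreducible closed subvarieties of an $H$-variety.
\end{lemma}

\begin{proof}
Only the braid relations need checking. Let $w=s_{\alpha_1}\cdots s_{\alpha_n}$ be a reduced expression in $W$. Since $U_\alpha B^-$ is dense in a minimal parabolic subgroup, $U_{\alpha_1}\cdots U_{\alpha_n}B^-$ is dense in $\overline{B^-wB^-}$. Hence the closure of $U_{\alpha_1}\cdots U_{\alpha_n}$ is $U\cap\overline{B^-wB^-}$, which depends only on $w$. The same argument applies to negative roots. It remains to see that the two factors of $W\times W$ commute. For distinct simple roots $\alpha,\beta$, the groups $U_\alpha$ and $U_{-\beta}$ commute. For $\alpha=\beta$, the sets $U_\alpha U_{-\alpha}T$ and $U_{-\alpha}U_\alpha T$ have the same closure.
\end{proof}

Fix an $H$-variety $X$ with an $H$-canonical splitting $\varphi$. The members of $\fC(X)$ are $T$-stable by (F4), and by \S\ref{ss:three} the monoid preserves $\fC(X)$. We always have $\dim (x*Z)\le\dim Z+l(x)$.

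\begin{definition}
A \textbf{label} of $Z\in\fC(X)$ is an element $x\in W_H$ such that
$$x*Z=\overline{HZ}\qquad\text{and}\qquad l(x)=\dim\overline{HZ}-\dim Z .$$
For $H$-stable $Y\in\fC(X)$, set $\fC_Y=\{Z\in\fC(X):\overline{HZ}=Y\}$.
\end{definition}

\begin{theorem}\label{th:labels}
Every $Z\in\fC(X)$ has a label, and $\overline{HZ}\in\fC(X)$. For each $H$-stable $Y\in\fC(X)$ the following statements hold.
\begin{enumerate}[(i)]
\item For each $x\in W_H$, at most one member of $\fC_Y$ has the label $x$. We denote it by $Y^x$ when it exists. Thus $Y^e=Y$.

\item If $Y^x$ exists and $x=s_1\cdots s_n$ is reduced, then the map
$$\bA^n\times Y^x\to Y,\qquad (t_1,\dots,t_n,z)\mapsto u_{s_1}(t_1)\cdots u_{s_n}(t_n)z,$$
is birational and identifies $\sigma^{\boxtimes n}\boxtimes\varphi_{Y^x}$ with $\varphi_Y$.

\item Let $xs>x$. Then $Y^{xs}$ exists if and only if $Y^x$ exists, $Y^x$ is $U_s$-stable, and $\varphi_{Y^x}$ vanishes to order at least $p-1$ along a prime divisor that is not $U_s$-stable. This divisor is then $Y^{xs}$.

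\item Suppose that $\varphi_Y$ is a $(p-1)$st power, and let $xs>x$. Then $Y^{xs}$ exists if and only if $Y^x$ exists, $Y^x$ is $U_s$-stable, and $U_s$ acts nontrivially on it.

\item Let $Z\in\fC_Y$ and suppose that $Y^y$ exists. Then $Y^y\subseteq Z$ if and only if $Z$ has a label $x\le y$.

\item We have $|\fC_Y|\le|W_H|$, with equality if and only if the longest element of $W_H$ is a label of some member of $\fC_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Starting from $Z$, apply simple reflections as long as one of them increases the dimension. The process ends at an $H$-stable member of $\fC(X)$, which must be $\overline{HZ}$. If there were $n$ steps, the dimension has grown by $n$. The Demazure product of the word therefore has length $n$, and it is a label of $Z$.

Let $xs>x$. The dimension inequality shows that $Z$ has the label $xs$ if and only if $s*Z\ne Z$ and $s*Z$ has the label $x$. So (i) and (ii) follow from Lemma \ref{lem:unique} by induction on the length, and (iv) follows in the same way from Lemma \ref{lem:trivial}. For (iii), note that the components of the singular locus of a $U_s$-stable variety are $U_s$-stable. A prime divisor that is not $U_s$-stable therefore meets the smooth locus, and (F2) applies.

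We turn to (v). If $Y^y\subseteq Z$, then $y*Z=Y$. Apply a reduced word for $y$ to $Z$, and delete the letters that do not increase the dimension. What remains is a reduced word for a label $x\le y$.

Conversely, let $Z=Y^x$ with $x\le y$. We use induction on $l(y)$, the case $y=e$ being clear. Choose $s$ with $ys<y$. Then $s*Y^y=Y^{ys}$, and $Y^y$ is not $U_s$-stable. If $xs>x$, then $x\le ys$, so $Y^y\subseteq Y^{ys}\subseteq Z$. If $xs<x$, then $xs\le ys$, so $Y^y\subseteq Y^{ys}\subseteq Y^{xs}=s*Z$. Lemma \ref{lem:lifting} now gives $Y^y\subseteq Z$.

The inequality in (vi) follows from (i), and equality forces every element to be a label. Conversely, suppose that $Z\in\fC_Y$ has as a label the longest element $x_0$. Then $\dim(x*Z)=\dim Z+l(x)$ for all $x$. If $x*Z=x'*Z$, then $l(x)=l(x')$, and $(x_0x^{-1})*x'$ sends $Z$ to $Y$. This Demazure product must have length $l(x_0)$, so the lengths add and $x_0x^{-1}x'=x_0$. Hence $x=x'$, and the $x*Z$ are $|W_H|$ distinct members of $\fC_Y$.
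\end{proof}

\begin{remark}
The hypothesis in (iv) cannot be dropped. Let $G=SL_2$ and $p>2$. Let $B$ act on $X=\bA^1\times\mathbb G_m$, with coordinates $(y,z)$, so that $U$ translates $y$ and $T$ scales both coordinates by the positive root. Then $(y^{p-1}-z^{p-1})(dy\wedge dz/z)^{1-p}$ is a $B$-canonical splitting whose divisor is reduced. So $X^s$ does not exist, although $U$ acts freely. For the splitting $y^{p-1}(dy\wedge dz/z)^{1-p}$ it does exist. Thus the set of labels that occur depends on the splitting in general.
\end{remark}

Normality of the strata is a hypothesis of the methods of \cite{H,KLS,P}. On a homogeneous space it is automatic.

\begin{proposition}\label{pr:normal}
If $H$ acts transitively on $X$, then every $Z\in\fC(X)$ is normal and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Following \cite{Br}, we use descending induction on $\dim Z$. The variety $X$ is smooth, so let $Z\neq X$. Let $N$ be either the non-normal locus or the non-Cohen--Macaulay locus of $Z$, and suppose that $N$ has an irreducible component $N_0$. It is $T$-stable but not $H$-stable, so it is moved by some $U_s$. Then $Z$ is not $U_s$-stable either. By induction $Z_1=s*Z$ is normal and Cohen--Macaulay, say of dimension $d$.

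Form $\Gamma=\Gamma_Z$ for the action of $U_s$. By Lemma \ref{lem:unique}, the projection $f:\Gamma\to Z_1$ is proper and birational, so $f_*\cO_\Gamma=\cO_{Z_1}$. The higher direct images of $\cO_\Gamma$ vanish because it is a quotient of $\cO_{\bP^1\times Z_1}$.

In the first case, let $\mathcal F=\nu_*\cO_{\widetilde\Gamma}/\cO_\Gamma$, where $\nu:\widetilde\Gamma\to\Gamma$ is the normalization. Then $f_*\mathcal F=0$, since $f_*\nu_*\cO_{\widetilde\Gamma}=\cO_{Z_1}$ and $R^1f_*\cO_\Gamma=0$. In the second case, let $\mathcal F=\bigoplus_{j\ne-d}\mathcal H^j(\omega_\Gamma^\bullet)$. Duality gives $Rf_*\omega_\Gamma^\bullet=\omega_{Z_1}[d]$. The hypercohomology spectral sequence degenerates because the fibres of $f$ have dimension at most one, so again $f_*\mathcal F=0$.

In both cases the support of $\mathcal F$ meets $\bA^1\times X$ in $a(\bA^1\times N)$. Since $N_0$ is a component of $N$ and is not $U_s$-stable, there is $z\in N_0$ with $U_sz\not\subseteq N$. The fibre of $\operatorname{Supp}\mathcal F$ over $z$ is then finite and contains $(0,z)$. So $\operatorname{Supp}\mathcal F$ is finite over a neighbourhood of $z$, and $f_*\mathcal F\ne0$. This is a contradiction.
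\end{proof}

\section{Compatibly split subvarieties of $G$-varieties}\label{s:G}

For $w\in W$, let $\dot w$ be a representative in $N_G(T)$. Put $C_w=BwB/B$ and $C^w=B^-wB/B$, with closures $X_w$ and $X^w$. Let $w_0$ be the longest element of $W$. We need only the following facts about their intersections: $C^v\cap C_w\ne\emptyset$ if $v\le w$; $X^v\cap X_w=\emptyset$ otherwise; and $X^v\cap X_v=\{vB\}$.

Let $V$ be a $B$-variety and let $\pi:E=G\times_BV\to G/B$ be the projection. We identify $V$ with $\pi^{-1}(eB)$ and set $E_w=\pi^{-1}(X_w)$. For irreducible $Z\subseteq E$, let $w(Z)$ be the element $w$ such that the generic point of $Z$ lies over $C_w$. For irreducible $B^-$-stable $S\subseteq E$, define $v(S)$ by $\overline{\pi(S)}=X^{v(S)}$.

In the next two propositions, $\psi$ is any $G$-canonical splitting of $E$ that is compatible with $V$.

\begin{proposition}\label{pr:intersection}
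The map $(S,w)\mapsto S\cap E_w$ is a bijection from the set of pairs with $S\in\fC(E)$ stable under $B^-$ and $w\ge v(S)$ onto $\fC(E)$. Its inverse is $Z\mapsto(\overline{B^-Z},w(Z))$, and $S\cap E_w$ has codimension $l(w_0)-l(w)$ in $S$.
\end{proposition}

\begin{proof}
Passing to components, we may assume that $V$ is irreducible. We use \S\ref{ss:sweep} with $H=B^-$. If $sw>w$, then $s*E_w=E_{sw}$. Since $E_e=V$, every $E_w$ is compatible.

Let $Z\in\fC(E)$ and $w=w(Z)$. We claim that $x=w_0w^{-1}$ is a label of $Z$. If $s=s_\alpha$ and $sw>w$, then $u_{-\alpha}(t)C_w\subseteq C_{sw}$ for $t\ne0$, so $w(s*Z)=sw$. By iteration, $S=x*Z$ satisfies $w(S)=w_0$ and $\dim S=\dim Z+l(x)$. For every $s$ we have $S\subseteq E=s*E_{sw_0}$ and $S\not\subseteq E_{sw_0}$. By Lemma \ref{lem:lifting}, $S$ is $U_s$-stable. Hence $S=\overline{B^-Z}$, and the claim follows. In particular,
\begin{equation}\label{eq:dim}
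\dim Z=\dim\overline{B^-Z}-l(w_0)+l(w(Z)).
\end{equation}

Now let $S\in\fC(E)$ be $B^-$-stable. It maps onto a set containing $C^{v(S)}$, so $S\cap E_w$ is nonempty exactly when $w\ge v(S)$. Let $Z$ be a component of this intersection; it is compatible. The intersection is the preimage of the diagonal under $S\times X_w\to G/B\times G/B$, and $G/B$ is smooth. Hence
$$\dim Z\ge\dim S-l(w_0)+l(w).$$
On the other hand, $\overline{B^-Z}\subseteq S$ and $w(Z)\le w$. By \eqref{eq:dim} both are equalities, so $Z=S^{w_0w^{-1}}$. By Theorem \ref{th:labels}(i), $S\cap E_w$ is irreducible.

Finally, any $Z\in\fC(E)$ lies in $\overline{B^-Z}\cap E_{w(Z)}$, and by \eqref{eq:dim} the two have the same dimension.
\end{proof}

For $v\in W$ put $N_v=U\cap\dot v^{-1}U^-\dot v$. This group is generated by the $U_\beta$ with $\beta>0$ and $v\beta<0$.

\begin{proposition}\label{pr:fibre}
Let $Y\subseteq V$ be closed and irreducible. Then $\dot vY$ is compatible if and only if $Y$ is compatible and $N_v$ fixes $Y$ pointwise.
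\end{proposition}

\begin{proof}
Both conditions force $Y$ to be $T$-stable, so the choice of $\dot v$ does not matter. We use induction on $l(v)$, the case $v=e$ being trivial. Write $v=sv'>v'$ with $s=s_\alpha$, and put $A'=\dot v'Y$ and $A=\dot sA'$. The group $N_v$ is generated by $N_{v'}$ and $\dot v'^{-1}U_\alpha\dot v'$. So it suffices to show that the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is compatible;
\item $A'$ is compatible and $U_\alpha$ fixes it pointwise.
\end{enumerate}

Each condition implies that $A'$ is $TU_\alpha$-stable. For (b) this is clear. Under (a), Proposition \ref{pr:intersection} shows that $A$ is the whole fibre of $\overline{B^-A}$ over $vB$. The group $TU_{-\alpha}$ fixes $vB$, so it stabilizes $A$, and we conjugate by $\dot s$.

Let $L$ be generated by $T$ and $U_{\pm\alpha}$. Then $M=L\cdot A'\cong L\times_{TU_\alpha}A'$ is closed and irreducible. It fibres over the projective line $Lv'B/B$, and $M=\overline{U_\alpha A}=\overline{U_{-\alpha}A'}$. Either condition therefore makes $M$ compatible, and then $A'=M\cap E_{v'}$ is compatible as well. We may thus assume that $M$ and $A'$ are compatible and that $A'$ is $TU_\alpha$-stable.

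Cover $M$ by two copies of $\bA^1\times A'$, embedded by
$$(t,z)\mapsto u_{-\alpha}(t)z\qquad\text{and}\qquad(t',z')\mapsto u_\alpha(t')\dot sz' .$$
On the first chart the splitting is $\sigma\boxtimes\psi_{A'}$, by Lemma \ref{lem:unique}(ii). With the usual parametrizations in $SL_2$ and $\dot s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, we have
$$u_{-\alpha}(t)=u_\alpha(t^{-1})\,\dot s\,u_\alpha(t)\,\alpha^\vee(t).$$
So the change of charts is $t'=t^{-1}$, $z'=u_\alpha(t)\alpha^\vee(t)z$. The map $(t,z)\mapsto(t,\alpha^\vee(t)z)$ preserves $\sigma\boxtimes\psi_{A'}$, because $\psi_{A'}$ is $T$-invariant. The remaining factor is the automorphism $a$ of \S\ref{ss:three} for the action of $U_\alpha$ on $A'$.

Hence the second chart, with its splitting, is $(\bP^1\setminus\{0\})\times A'$ with the splitting $\Psi$. Under this identification $A$ is $\{\infty\}\times A'$. By $(*)$ it is compatible if and only if $Q_{A'}=1$. By Lemma \ref{lem:trivial}, this means that $U_\alpha$ acts trivially on $A'$.
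\end{proof}

We now use Mathieu's induction theorem \cite[Proposition 4.1.17]{BK}: every $B$-canonical splitting of a $B$-variety $V$ extends to a $B$-canonical splitting of $G\times_BV$ that is compatible with the fibre $V$. Let $P\supseteq B$ be a reduced parabolic subgroup, and let $W^P$ be the set of minimal length representatives of $W/W_P$.

\begin{theorem}\label{th:bundle}
Let $V$ be a $P$-variety with a $B$-canonical splitting $\varphi$. There is a unique $B$-canonical splitting of $G\times_PV$ that is compatible with $V$ and induces $\varphi$ on it. Its irreducible compatibly split subvarieties are exactly the varieties
$$R(v,w,Y)=\overline{(U^-\dot v\cap BwB)\cdot Y},$$
where $w\in W^P$, $v\le w$, and $Y\in\fC(V)$ is fixed pointwise by $N_v$. Distinct triples give distinct varieties, and
$$\dim R(v,w,Y)=\dim Y+l(w)-l(v).$$
If $P=B$, then $R(v,w,Y)=\overline{B^-\dot vY}\cap(\overline{BwB}\times_BV)$.
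\end{theorem}

\begin{proof}
Extend $\varphi$ to $E=G\times_BV$, and push forward along the $P/B$-bundle $q:E\to G\times_PV$. Push-forward is linear and $G$-equivariant, and $q$ is the identity on $V$. So the result has the required properties.

For uniqueness, take any such splitting. Let $V_0$ be a component of $V$ and let $x$ be the longest element of $W^P$. For $H=B^-$ we have $x*V_0=G\times_PV_0$, so $x$ is a label of $V_0$. By Theorem \ref{th:labels}(ii), $\varphi_{V_0}$ determines the splitting of $G\times_PV_0$. These varieties are the components of $G\times_PV$.

Next suppose that $P=B$. Take $w=v(S)$ in Proposition \ref{pr:intersection}. This shows that $A\mapsto\overline{B^-A}$ is a bijection from the members of $\fC(E)$ lying in $\pi^{-1}(vB)$ onto the $B^-$-stable $S\in\fC(E)$ with $v(S)=v$, and that $A$ is the fibre of $S$ over $vB$. By Proposition \ref{pr:fibre}, these $A$ are the $\dot vY$ with $Y$ as in the statement. Hence $\fC(E)$ consists of the varieties $\overline{B^-\dot vY}\cap E_w$ with $v\le w$, without repetition, and they have the stated dimensions. The part of $\overline{B^-\dot vY}$ over $C^v$ is $U^-\dot vY$. So the part of $\overline{B^-\dot vY}\cap E_w$ over $C^v\cap C_w$ is $(U^-\dot v\cap BwB)\cdot Y$. It is open and nonempty, hence dense.

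For general $P$, the preimages of the cells $BwP/P$, $w\in W^P$, partition $G\times_PV$. The preimage of $BwP/P$ is open in the compatible subvariety $q(E_w)$. The map $q$ sends the open subset $\pi^{-1}(C_w)$ of $E_w$ isomorphically onto it and respects the splittings. By (F1), $q$ gives a dimension-preserving bijection from $\{Z\in\fC(E):w(Z)\in W^P\}$ onto $\fC(G\times_PV)$.
\end{proof}

We call this splitting the \textbf{induced splitting}. If $V$ is a point and $P=B$, it is the canonical splitting of $G/B$, and the list consists of the Richardson varieties $X^v\cap X_w$. This is the main theorem of \cite{H}. If $V$ is a point and $P$ is arbitrary, we obtain \cite[Theorem 5.1]{KLS}.

The construction can be iterated. Let $\mathcal B_0$ be a point and give $\mathcal B_n=G\times_B\mathcal B_{n-1}\cong(G/B)^n$ the induced splitting. For $n\geq 1$ define $\mu_n:\mathcal B_n\to G/B$ by $[g_1,\dots,g_n]\mapsto g_1\cdots g_nB$. For $\mathbf w=(w_1,\dots,w_n)\in W^n$ put
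$$X_{\mathbf w}=\overline{Bw_1B}\times_B\cdots\times_B\overline{Bw_nB}/B .$$
The intersections below are studied in Poisson geometry in \cite{LM}.

\begin{corollary}\label{cor:products}
The members of $\fC(\mathcal B_n)$ are, without repetition, the intersections $X_{\mathbf w}\cap\mu_n^{-1}(X^v)$ with $v\le w_1*\cdots*w_n$.
\end{corollary}

\begin{proof}
Suppose that $R(v,w,Y)\subseteq G\times_BV$ is $B$-stable. The closure of its image in $G/B$ contains $eB$, so $v=e$. Then $Y=R(e,w,Y)\cap V$ is $B$-stable, and $R(e,w,Y)=\overline{BwB}\times_BY$. By induction, the $B$-stable members of $\fC(\mathcal B_n)$ are the $X_{\mathbf w}$.

Next we show that $A_n=\mu_n^{-1}(w_0B)\cong(G/B)^{n-1}$ is compatible. For $n=1$ it is a Richardson variety. If $A_{n-1}$ is compatible, so is $R(e,w_0,A_{n-1})=\overline{U^-A_{n-1}}$. This variety lies in $A_n$, because $U^-$ fixes $w_0B$, and it has the same dimension as $A_n$.

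The map $\mu_n$ identifies $\mathcal B_n$ with $G\times_{B^-}A_n$. Apply Proposition \ref{pr:intersection} with the roles of $B$ and $B^-$ exchanged. It shows that $\fC(\mathcal B_n)$ consists of the nonempty intersections $X_{\mathbf w}\cap\mu_n^{-1}(X^v)$, without repetition. Finally, $\mu_n(X_{\mathbf w})=X_{w_1*\cdots*w_n}$.
\end{proof}

We finish with the main theorem. The labels in it are taken with $H=G$.

\begin{theorem}\label{th:main}
Let $X$ be any $G$-variety and let $\varphi$ be any $B$-canonical splitting of $X$.
\begin{enumerate}[(i)]
\item A closed subvariety of $X$ is compatibly split if and only if it is a union of varieties $Y^{(u,v)}$, where $Y\in\fC(X)$ is $G$-stable and $(u,v)\in W\times W$. Theorem \ref{th:labels}(iii) determines which of these exist.

\item For each such $Y$ and each $d$, the number of members of $\fC_Y$ of codimension $d$ in $Y$ is at most the number of pairs $(u,v)$ with $l(u)+l(v)=d$. In particular $|\fC_Y|\le|W|^2$, and if $G$ has $m<\infty$ orbits on $X$, then $|\fC(X)|\le m|W|^2$.

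\item If $X$ is homogeneous, then $|\fC(X)|\le|W|^2$ and every member of $\fC(X)$ is normal and Cohen--Macaulay.
\end{enumerate}
For every $G$ and every $p$, there is a $B$-canonical splitting of $G/T$ for which all these bounds are equalities.
\end{theorem}

\begin{proof}
The splitting $\varphi$ is $G$-canonical, so (i)--(iii) follow from (F1), Theorem \ref{th:labels} and Proposition \ref{pr:normal}.

For the last assertion, let $V=C_{w_0}\cong B/T$, with the restriction of the canonical splitting of $G/B$. Then $\fC(V)$ consists of the $|W|$ varieties $X^y\cap C_{w_0}$, $y\in W$. The group $U$ acts freely on $V$, so the triples of Theorem \ref{th:bundle} are the $(e,w,Y)$ with $w\in W$ and $Y\in\fC(V)$. Hence the induced splitting of $G\times_BV=G/T$ has exactly $|W|^2$ irreducible compatibly split subvarieties. This forces equality in every codimension.
\end{proof}

\begin{remark}
Theorem \ref{th:main} takes the $G$-stable compatible subvarieties as given. In this generality that cannot be avoided, since every splitting of a variety with trivial $G$-action is $B$-canonical.
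\end{remark}

\end{document}
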